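\documentclass{amsart}
\usepackage{amssymb,amsthm}
\title[A Nash embedding theorem for wave fronts]{A Nash embedding theorem
for wave fronts, and its obstructions at singular points of corank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
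\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\begin{document}

\begin{abstract}
Coherent tangent bundles were introduced by Saji, Umehara and Yamada as
an intrinsic model of wave fronts, in the way that Riemannian manifolds
model submanifolds. We show that Nash's embedding theorem is false for
this model in every dimension $n\ge 3$. It fails already at
$D_4$-singularities, and for metrics arbitrarily close to those of
actual wave fronts.

We then find all the obstructions for singularities of types $A$ and
$D$, which include all generic singularities when $n\le 4$. Such a
coherent tangent bundle on a compact manifold comes from a wave front in
a Euclidean space if and only if, along its set of corank two, one
curvature is positive and certain explicit higher order invariants
vanish. The proof uses a passage from formal to global realizations
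which is valid in every corank. Applications to space-like wave fronts
and to conformally flat manifolds are given.
\end{abstract}
\maketitle

\section{Introduction}
Let $M^n$ be an $n$-manifold without boundary, and $\E$ a vector bundle
of rank $n$ over it which carries an inner product $\inner{~}{~}$ and a
metric connection $D$. A homomorphism $\phi:TM^n\to\E$ is a
{\it coherent tangent bundle\/} when
\begin{equation}\label{eq:torsion}
  D_X\phi(Y)-D_Y\phi(X)=\phi([X,Y])
\end{equation}
for all vector fields $X,Y$. Its {\it first fundamental form\/} is the
positive semi-definite metric $g:=\phi^*\inner{~}{~}$. Throughout,
`smooth' means $C^\infty$. We say that a smooth map $f:M^n\to\R^N$
{\it induces\/} $\phi$ if $df=\iota\circ\phi$ for an isometric bundle map
$\iota:\E\to M^n\times\R^N$ under which $D$ is the tangential part of the
usual derivative. Such an $f$ is a {\it wave front\/} if
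$p\mapsto(f(p),\iota(\E_p))$ is an immersion into the product of $\R^N$
and the Grassmannian. For $N=n+1$ this is the usual notion.

Saji, Umehara and Yamada proved Gauss-Bonnet formulas \cite{SUY1,SUY2}
and an index formula \cite{SUY3} for coherent tangent bundles. In
\cite{SUY3}, extending \cite{HHNSUY}, they also characterized the first
fundamental forms of those with non-degenerate singular points as the
Kossowski metrics. This leaves the basic question about the model:
{\it does every coherent tangent bundle with the singularities of a
generic wave front come from a wave front?} If $\phi$ has no singular
points, the answer is Nash's theorem \cite{N}. Kossowski \cite{K}
realized generic real analytic germs in $\R^3$ for $n=2$, and this was
refined in \cite{HNUY}. These results concern points of corank one.
For $n\ge3$, generic wave fronts also have points of corank two, whose
extrinsic geometry is studied in \cite{S}. We know of no earlier
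realization theorem, or obstruction, at such points.

To state the answer, let $4\le k\le n+1$, take coordinates $(x,t,z)$
with $z=(z_2,\dots,z_{n-1})$, and set
\begin{equation}\label{eq:Dk}
 P:=\pm t^{k-1}+\sum_{i=2}^{k-2}z_it^i,\quad
 s:=xt,\quad q:=x^2+P',\quad w:=2x^2t+tP'-P,
\end{equation}
where $'=\partial/\partial t$. The map $(s,q,z,w)$ is the normal form of
the $D_k$-singularity of wave fronts in $\R^{n+1}$ (cf.\ \cite{AGV}). We
call $p$ a {\it $D_k$-point\/} of $\phi$ if
\[
  \phi=ds\otimes e_s+dq\otimes e_q+\sum_i dz_i\otimes e_{z_i}
\]
for some coordinates centered at $p$ and some frame
$e_s,e_q,e_{z_i}$ of $\E$. These data form a {\it normal chart}. The
$A_k$-points are those of \cite{SUY3} (see Section~\ref{sec:prelim}).
In a normal chart at a $D_k$-point, the set of corank two is
$\Sigma_2:=\{x=t=z_2=0\}$. We shall see that there is a section $\beta$
of $\E$ with $De_q\equiv dt\otimes\beta$ modulo $ds$, $dq$ and the
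$dz_i$. Let $a_3,a_4$ be the coefficients of $t^3,t^4$ in $P$, and let
$R^D$ be the curvature tensor of $D$. We define functions on $\Sigma_2$ by
\begin{align}
 \kappa&:=\tfrac12\inner{R^D(\partial_x,\partial_t)e_q}{e_s},
 \label{eq:kappa}\\
 \rho_j&:=\ell\bigl(\inner{\beta}{e_j}\bigr),\qquad
 \ell:=\Bigl(\tfrac12\partial_x\partial_t^2+\tfrac12a_3\partial_x^3
       -2a_4\partial_x\partial_{z_2}\Bigr)\Big|_{\Sigma_2},
 \label{eq:rho}
\end{align}
and consider the condition
\begin{equation}\label{eq:cond}
 \rho_{z_2}=\dots=\rho_{z_{n-1}}=0\ \text{ on }\Sigma_2,\qquad
 \rho_s=0\ \text{ on }\Sigma_2\cap\{a_3=a_4=0\}.
\end{equation}
The second half of \eqref{eq:cond} is void near $D_4$- and $D_5$-points.

\begin{theorem}\label{thm:main}
 Let $\phi$ be a coherent tangent bundle on a compact manifold $M^n$
 whose singular points are all $A_k$-points or $D_k$-points, with
 arbitrary $k$. Then the following are equivalent{\rm:}
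 \begin{enumerate}
  \item $\phi$ is induced by a wave front $f:M^n\to\R^N$ for some $N$.
  \item Each point of corank two is the center of a normal chart in which
        $\kappa>0$ and \eqref{eq:cond} hold.
 \end{enumerate}
 In this case these conditions hold in every normal chart, $f$ can be
 chosen injective, and $N$ can be chosen to depend only on $n$.
\end{theorem}

Generic wave fronts of dimension $n\le4$ have only singularities of types
$A$ and $D$ (cf.\ \cite{AGV}), so this settles the question in these
dimensions. When $n=3$, everything is decided by the two numbers $\kappa$
and $\rho_{z_2}$ at each of finitely many points. The conditions do not
follow from \eqref{eq:torsion}, and their failure excludes much more than
wave fronts.

\begin{theorem}\label{thm:obst}
 Fix a normal chart at a $D_k$-point $p$ of a coherent tangent bundle.
 \begin{enumerate}
  \item If $g$ is the pull-back of a Riemannian metric by a smooth map
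        defined on the chart, then $\kappa\ge0$ and \eqref{eq:cond} hold.
  \item Keeping $\E$ and $\phi$, one can change the inner product and the
        connection in an arbitrarily small neighborhood of $p$ to get a
        coherent tangent bundle with $\kappa(p)<0$, and also one with
        $\rho_{z_2}(p)\ne0$. The latter change can be made arbitrarily
        small in the $C^\infty$-topology.
 \end{enumerate}
\end{theorem}

Thus any wave front with a $D_4$-point has intrinsic perturbations which
cannot be realized near that point in any Riemannian manifold. A
polynomial example is given in Section~\ref{sec:appl}.

Our method is to write $g$ as the pull-back of a Riemannian metric of an
auxiliary space, and to apply Nash's theorem to that space. The
coordinates of this space are functions $u$ whose differentials factor
through $\phi$. For map germs, such functions form the ramification module
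of Mond \cite{Mo} and Ishikawa \cite{I}, and our auxiliary map is a versal
opening in the sense of \cite{I}. A theorem of Bierstone and Milman
\cite{BM} reduces the problem to formal power series. This reduction
(Theorem~\ref{thm:formal}) works in every corank.

Section~\ref{sec:prelim} describes the singular part of the connection.
Section~\ref{sec:obst} derives the obstructions, and
Section~\ref{sec:formal} shows that there are no others at the formal
level. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:appl} contains the counterexamples and two applications.

\section{Preliminaries}\label{sec:prelim}
A {\it normal chart at an $A_k$-point\/} $(2\le k\le n+1)$ consists of
centered coordinates $(t,z_2,\dots,z_n)$ and a frame such that
$\phi=dq\otimes e_q+\sum dz_i\otimes e_{z_i}$, where
\[
  P:=t^{k+1}+\sum_{i=2}^{k-1}z_it^i,\qquad q:=P',\qquad w:=tP'-P.
\]
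Every $A_k$-point in the sense of \cite{SUY3} has such a chart. Indeed,
at a point of corank one, $n-1$ components of $\phi$ are independent
$1$-forms. Their common kernel is a line field, so we can arrange that
they are the $dz_i$ and that the last component is $\lambda\,dt$. The
$A_k$-condition says that $(\int\lambda\,dt,z)$ is a Morin map, and we
apply Morin's normal form \cite{M}.

We treat the two kinds of normal charts together, setting
\[
 \begin{array}{llll}
  y:=(q,z), & \eta:=\partial_t, & \lambda:=P'' & \text{for type }A,\\
  y:=(s,q,z),& \eta:=t\partial_t-x\partial_x, & \lambda:=tP''-2x^2
   &\text{for type }D.
 \end{array}
\]
The indices $j,l,m$ run over the names of the components of $y$. Then
$\phi=\sum dy_j\otimes e_j$ and $\eta q=\lambda$, while $\eta$ kills the
other components of $y$. Moreover,
\begin{equation}\label{eq:nu}
  dw=\sum_j\nu_j\,dy_j,\qquad
  \nu_s:=2x,\quad \nu_q:=t,\quad \nu_{z_i}:=-\partial P/\partial z_i .
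\end{equation}

Let $\OO$ be the ring of smooth function germs, or of formal power series,
at the center of the chart or at a point of $\Sigma_2$. Let $\I$ be the
$\OO$-module of $1$-forms generated by the $dy_j$, and set
\[
   \RR:=\{u\in\OO\,;\,du\in\I\}.
\]
The module $\I$ and the ring $\RR$ depend only on $\phi$. For $u\in\RR$ we
write $du=\sum u^jdy_j$.

\begin{lemma}\label{lem:eta}
 A $1$-form $\theta$ belongs to $\I$ if and only if
 $\theta(\eta)\in\lambda\OO$.
\end{lemma}
\begin{proof}
 Necessity is clear. If $\theta(\eta)=h\lambda$, then $\theta-h\,dq$
 annihilates $\eta$. Modulo the $dz_i$, it is therefore zero for type $A$,
 and a multiple of $t\,dx+x\,dt=ds$ for type $D$.
\end{proof}

The next assertion replaces Cartan's lemma.

\begin{lemma}\label{lem:cartan}
 If $1$-forms $\omega^j$ satisfy $\sum\omega^j\wedge dy_j=0$, then there
 is $b\in\OO$ such that $\omega^j\equiv b\,d\nu_j \pmod{\I}$ for all $j$.
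\end{lemma}
\begin{proof}
 For type $A$, we have $\omega^q\equiv b\,dt$ for some $b$. For type $D$,
 write $\omega^s=A_1dx+A_2dt$ and $\omega^q=B_1dx+B_2dt$ modulo the
 $dz_i$. The hypothesis gives
 \[
    (A_1-2B_2)x-A_2t+B_1P''=0.
 \]
 Since $P''=2z_2$ on $\{x=t=0\}$, we can write $B_1=tc_1+2xc_2$. Replacing
 $(\omega^s,\omega^q)$ by
 $(\omega^s-c_1dq,\ \omega^q-c_1ds-c_2dq)$ preserves the hypothesis and
 makes $B_1=0$. Then $A_2=c_3x$ and $A_1=2B_2+c_3t$ for some $c_3$, so the
 assertion holds for $j=s,q$ with $b:=B_2$.

 In both cases $\sum d\nu_j\wedge dy_j=0$ by \eqref{eq:nu}. Hence
 $\sum_i(\omega^{z_i}-b\,d\nu_{z_i})\wedge dz_i$ is a combination of the
 forms $dy_j\wedge dy_l$. Contraction with $\partial/\partial z_i$ gives the
 assertion for $j=z_i$.
\end{proof}

The Taylor series of $b$ is determined modulo $\lambda$ by
$\omega^q(\eta)\equiv b\,\eta t\pmod\lambda$, since for type $D$ the series
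$\lambda$ is irreducible and does not divide $t$. Applying the lemma to
$\omega^j=du^j$, we get for each $u\in\RR$ a class $b(u)$ with
\begin{equation}\label{eq:b}
   du^j\equiv b(u)\,d\nu_j\pmod{\I}.
\end{equation}
The map $u\mapsto b(u)$ is linear over functions of $y$, and $b(1)=0$,
$b(w)=1$.

\begin{definition}
 A symmetric tensor $T=\sum g_{jl}\,dy_jdy_l$ is {\it admissible\/} if
 there are $\beta_j\in\OO$ such that
 \begin{equation}\label{eq:adm}
   dg_{jl}\equiv\beta_j\,d\nu_l+\beta_l\,d\nu_j\pmod{\I}.
 \end{equation}
\end{definition}

The Taylor series of the $\beta_j=\beta_j(T)$ are again unique modulo
$\lambda$. For $r,u\in\RR$, we have
\begin{equation}\label{eq:beta}
 \beta_j(rT)=r\beta_j(T),\quad \beta_j(du^2)=b(u)u^j,\quad
 \beta_j(2\,du\,dy_l)=b(u)\delta_{jl}.
\end{equation}
In particular $\beta_j(dw^2)=\nu_j$. If all the $\beta_j$ vanish modulo
$\lambda$, then $g_{jl}\in\RR$.

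\begin{proposition}\label{prop:adm}
 An inner product $g_{jl}=\inner{e_j}{e_l}$ has a metric connection
 satisfying \eqref{eq:torsion} if and only if $g=\sum g_{jl}\,dy_jdy_l$ is
 admissible. In this case there is a section $\beta$ of $\E$ with
 $De_j\equiv d\nu_j\otimes\beta\pmod\I$, and
 $\beta_j(g)=\inner{\beta}{e_j}$.
\end{proposition}
\begin{proof}
 Condition \eqref{eq:torsion} reads $\sum De_j\wedge dy_j=0$. Applying
 Lemma~\ref{lem:cartan} to each component gives $\beta$, and
 \eqref{eq:adm} follows because $D$ is metric. Conversely, if
 $dg_{jl}=\beta_jd\nu_l+\beta_ld\nu_j+\sum c_{jlm}dy_m$, then
 \[
  \inner{De_j}{e_l}:=\beta_l\,d\nu_j
    +\tfrac12\sum_m(c_{jlm}+c_{mlj}-c_{jml})\,dy_m
 \]
 defines a metric connection satisfying \eqref{eq:torsion}.
\end{proof}

This connection is unique, since it is the Levi-Civita connection on the
dense set where $\phi$ is invertible.

\section{The obstructions}\label{sec:obst}
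In this section we fix a normal chart of type $D$, and $\OO$ is the ring
of formal power series at a point of $\Sigma_2$. Let $J:=(x,t,z_2)$, and
let $\OO_0$ be the subring of series in $z_3,\dots,z_{n-1}$. The value of a
series `on $\Sigma_2$' is its class in $\OO/J=\OO_0$. We expand
$h=\sum h_{\mu\sigma}(z)x^\mu t^\sigma$ and write
$\partial:=\partial/\partial z_2$. Then
\begin{gather*}
 \lambda=-2x^2+2z_2t+6a_3t^2+12a_4t^3+\cdots,\qquad
 \eta(x^\mu t^\sigma)=(\sigma-\mu)x^\mu t^\sigma,\\
 \ell(h)=\bigl(h_{12}+3a_3h_{30}-2a_4\,\partial h_{10}\bigr)\big|_{z_2=0}.
\end{gather*}
The map $\ell$ is $\OO_0$-linear, and it vanishes on $\lambda\OO$,
$z_2J^2$, $J^4$ and on series even in $x$. In particular, the $\rho_j$ do
not depend on the choice of $\beta$. The formula for $\eta$ and
Lemma~\ref{lem:eta} show that
\begin{equation}\label{eq:balanced}
 \text{$h=u^q$ for some $u\in\RR$}\iff
 \text{$(h\lambda)_{\mu\mu}=0$ for all $\mu$.}
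\end{equation}
In this case $\eta h\equiv t\,b(u)\pmod\lambda$.

\begin{proposition}\label{prop:image}
 A series $b$ represents $b(u)$ for some $u\in\RR$ if and only if
 $\partial_xb$, $\partial_tb$ and $\ell(b)$ vanish on $\Sigma_2$.
\end{proposition}
\begin{proof}
 Let $b=b(u)$. On $\Sigma_2$, all the $dy_j$ annihilate $\partial_x$ and
 $\partial_t$. So the exterior derivative of \eqref{eq:b} gives
 $(db\wedge d\nu_j)(\partial_x,\partial_t)=0$ there, and the cases $j=s,q$
 give $\partial_xb=\partial_tb=0$. Next set $h:=u^q$ and write
 $\eta h=tb+\lambda n$ with $n\in\OO$. The coefficient of $xt$ gives
 $b_{10}=-2z_2n_{10}$. The coefficients of $xt^3$, $x^3t$ and $x^3$ give
 \[
  2h_{13}=b_{12}+6a_3n_{11}+12a_4n_{10},\quad
  2h_{31}=2n_{11}-b_{30},\quad 3h_{30}=2n_{10}
 \]
 on $\Sigma_2$. By \eqref{eq:balanced}, we have on $\Sigma_2$
 \[
  0=(h\lambda)_{33}=-2h_{13}+6a_3h_{31}+12a_4h_{30}
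   =-b_{12}-3a_3b_{30}-4a_4n_{10}=-\ell(b).
 \]

 For the converse, let $\mathcal N\supset\lambda\OO$ be the set of all
 series representing some $b(u)$. It is a module over the series in $s$ and
 $z$. Each of the following $h$ satisfies \eqref{eq:balanced}, and the
 corresponding $b$ is computed using $2x^2\equiv tP''\pmod\lambda$:
 \[ \begin{array}{ll}
  h=\int_0^t c\,dt, & b=c,\\[2pt]
  h=x^2t+z_2t^2, & b=z_2t-3a_3t^2-\cdots,\\[2pt]
  h=x^3+6a_4xt^3, & b=-3z_2x-9a_3xt-6a_4xt^2-\cdots.
 \end{array}
 \]
 Here $c=c(t,z)$ is any series with no term linear in $t$, and the dots
 stand for higher powers of $t$. So $\mathcal N$ contains all such $c$ and
 all $xtc$. It then contains $z_2t$, $z_2xt^2=s\,z_2t$ and
 $z_2x+2a_4xt^2$. By Weierstrass division, every series is congruent modulo
 $\lambda$ to one of the form $b_0(t,z)+xb_1(t,z)$. Therefore
 \[
    \OO=\mathcal N+\OO_0\,t+\OO_0\,x+\OO_0\,xt^2 .
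 \]
 The three maps $\partial_t|_{\Sigma_2}$, $\partial_x|_{\Sigma_2}$, $\ell$
 vanish on $\mathcal N$ and are dual to $t$, $x$, $xt^2$. This proves the
 assertion.
\end{proof}

\begin{lemma}\label{lem:kappa}
 Let $T$ be admissible, and set $\kappa_0:=\partial_t\beta_q|_{\Sigma_2}$.
 Then
 \begin{equation}\label{eq:k0}
  \partial_x\beta_j=\kappa_0\,\partial_x\nu_j,\qquad
  \partial_t\beta_j=\kappa_0\,\partial_t\nu_j\qquad\text{on }\Sigma_2 .
 \end{equation}
 If $T=g$ is a first fundamental form, then $\kappa=\kappa_0-|\beta|^2$.
\end{lemma}
\begin{proof}
 By \eqref{eq:adm}, the form
 $d\beta_j\wedge d\nu_l+d\beta_l\wedge d\nu_j$ vanishes on
 $(\partial_x,\partial_t)$ along $\Sigma_2$. On this plane, $d\nu_s=2dx$,
 $d\nu_q=dt$ and $d\nu_{z_i}=0$, and \eqref{eq:k0} follows. Differentiating
 $De_q\equiv dt\otimes\beta$, we get
 $R^D(\partial_x,\partial_t)e_q=D_{\partial_x}\beta$ on $\Sigma_2$. Hence
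 $2\kappa=\partial_x\beta_s-\inner{\beta}{D_{\partial_x}e_s}
 =2\kappa_0-2|\beta|^2$.
\end{proof}

\begin{proposition}\label{prop:square}
 For each $u\in\RR$, we have $\ell(b(u)u^{z_i})=0$ for all $i$, and
 $\ell(b(u)u^s)\in a_3\OO_0+a_4\OO_0$.
\end{proposition}
\begin{proof}
 Fix $j\ne q$. Let $c,e\in\OO_0$ be the values of $b(u)$ and $u^j$ on
 $\Sigma_2$, and set
 \[
   \tilde b:=b(u)-c,\qquad v:=u^j-e-c\nu_j,\qquad
   \gamma:=\tilde b\,\eta\nu_j .
 \]
 By \eqref{eq:b}, $\eta v=\gamma+\lambda n$ for some $n\in\OO$.
 Proposition~\ref{prop:image} gives $\ell(\tilde b)=0$ and
 $\tilde b\in z_2\OO_0+J^2$. Since $v\in J$ and $\eta v\in J^2$, also
 $v\in z_2\OO_0+J^2$. So $\ell(\tilde bv)=0$, and since
 $\ell(1)=\ell(\nu_j)=0$,
 \[
    \ell(b(u)u^j)=c\,\bigl(\ell(v)+\ell(\tilde b\nu_j)\bigr).
 \]
 The coefficients of $x$ and $xt$ in $\eta v=\gamma+\lambda n$ give
 $v_{10}=-\gamma_{10}$ and $\gamma_{11}=-2z_2n_{10}$. Those of $xt^2$ and
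 $x^3$ give $v_{12}=\gamma_{12}+6a_3n_{10}$ and
 $3v_{30}=2n_{10}-\gamma_{30}$ on $\Sigma_2$. Thus
 \[
   \ell(v)=\bigl(\gamma_{12}-a_3\gamma_{30}-4a_3\,\partial\gamma_{11}
      +2a_4\,\partial\gamma_{10}\bigr)\big|_{z_2=0}.
 \]
 If $j=z_i$, then $\nu_j$ and $\eta\nu_j$ are divisible by $t^2$, and
 $\tilde b_{10}=0$ on $\Sigma_2$. Hence $\ell(v)=\ell(\tilde b\nu_j)=0$. If
 $j=s$, then $\tilde b\nu_s=-\gamma$. Hence $\ell(v)$ and
 $-\ell(\tilde b\nu_s)$ both equal $\gamma_{12}$ modulo $a_3$ and $a_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obst}\,{\rm(1)}]
 By Nash's theorem, we may assume that $g=\sum_\alpha df_\alpha^2$ for a
 smooth map $f=(f_\alpha)$ into $\R^N$. We take Taylor series at a point of
 $\Sigma_2$. Then
 \[
    \sum_\alpha(\eta f_\alpha)^2=g(\eta,\eta)=g_{qq}\lambda^2 .
 \]
 With $\zeta:=P''/2$ as a coordinate in place of $z_2$, we have
 $\lambda=2(t\zeta-x^2)$. The substitution
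 $(x,t,\zeta)=(\xi\tau,\xi^2,\tau^2)$ embeds $\OO/\lambda\OO$ into a ring of
 real power series, where a sum of squares vanishes only if each term does.
 So $\eta f_\alpha\in\lambda\OO$, that is, $f_\alpha\in\RR$. By
 \eqref{eq:beta},
 \[
    \beta_j(g)=b(f)\cdot f^j,
 \]
 where $b(f)$ and $f^j$ are the vectors with components $b(f_\alpha)$ and
 $f_\alpha^j$. Now \eqref{eq:cond} follows from
 Proposition~\ref{prop:square}.

 On $\Sigma_2$, we have $\partial_tb(f)=0$ and $\partial_tf^q=b(f)$, so
 $\kappa_0=|b(f)|^2$. Since $f^j\cdot f^l=g_{jl}$, the vector $\beta$
 corresponds to the orthogonal projection of $b(f)$ to the span of the
 $f^j$. Lemma~\ref{lem:kappa} then gives
 \begin{equation}\label{eq:gauss}
   \kappa=|b(f)^\perp|^2\ge0,
 \end{equation}
 where $b(f)^\perp$ is the component normal to this span.
\end{proof}

\begin{lemma}\label{lem:front}
 Suppose that $f$ induces $\phi$. Let $p$ be the center of a normal chart
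 of either type, or a point of $\Sigma_2$. Then $f$ is a wave front at $p$
 if and only if $b(f)\notin\iota(\E_p)$ at $p$.
\end{lemma}
\begin{proof}
 We have $\iota(e_j)=f^j$. For $X\in\Ker\phi_p$, \eqref{eq:b} gives
 $X(f^j)=d\nu_j(X)\,b(f)$. If $X\ne0$, then $d\nu_j(X)\ne0$ for some $j$.
 So the derivative of $\iota(\E)$ in the direction $X$ is non-zero exactly
 when $b(f)\notin\iota(\E_p)$.
\end{proof}

By \eqref{eq:gauss}, the first fundamental form of a wave front satisfies
$\kappa>0$ and \eqref{eq:cond} in every normal chart. This proves that (1)
implies (2) in Theorem~\ref{thm:main}.

\section{Formal realizations}\label{sec:formal}
In this section $\OO$ is the ring of formal power series at the center of a
normal chart of either type.

\begin{proposition}\label{prop:normal}
 Let $T$ be an admissible tensor. For type $D$, assume that
 $\ell(\beta_{z_i})=0$ for all $i$ and $\ell(\beta_s)\in a_3\OO_0+a_4\OO_0$.
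 Then
 \begin{equation}\label{eq:normal}
   T=c(y)\,dw^2+2\sum_jdv_j\,dy_j+\sum_{j,l}r_{jl}\,dy_jdy_l
   \qquad(v_j,r_{jl}\in\RR),
 \end{equation}
 where $c=0$ for type $A$, and $c(0)=\kappa_0(0)$ for type $D$.
\end{proposition}
\begin{proof}
 By \eqref{eq:beta}, it suffices to find $c(y)$ and $v_j\in\RR$ such that
 $\beta_j-c\nu_j=b(v_j)$. For type $A$, take
 $v_j:=\int_0^t\lambda\,\bigl(\int_0^t\beta_j\,dt\bigr)dt$. For type $D$,
 write $\ell(\beta_s)=c_3a_3+c_4a_4$ and set
 \[
    c:=\kappa_0+\ell(\beta_q)\,s+\tfrac1{12}c_3\,q-\tfrac14c_4\,z_2 .
 \]
 This is a series in $y$, because the elements of $\OO_0$ are. We have
 \[
   \ell(s\nu_q)=1,\qquad \ell(q\nu_s)=12a_3,\qquad \ell(z_2\nu_s)=-4a_4,
 \]
 and $\ell$ vanishes on every other product of $1$, $s$, $q$ or $z_2$ with
 a $\nu_j$. Hence $\ell(\beta_j-c\nu_j)=0$ for all $j$. By \eqref{eq:k0},
 the $x$- and $t$-derivatives of $\beta_j-c\nu_j$ vanish on $\Sigma_2$. So
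 Proposition~\ref{prop:image} gives the $v_j$.
\end{proof}

The right-hand side of \eqref{eq:normal} is the pull-back of a symmetric
tensor, and it remains to make that tensor positive definite. The normal
forms are weighted homogeneous with $\wt w=1$. We give weight $1/2$ to those
$z_i$ which do not occur in $P$. Then all the coordinates have positive
weight, and $0<\wt y_j<1$. The map $y$ has an isolated complex zero, so the
ring of polynomials is a finite $\R[y]$-module.

\begin{lemma}\label{lem:gen}
 The $\R[[y]]$-module $\RR$ is generated by $1$, $u_0:=w$ and weighted
 homogeneous polynomials $u_1,\dots,u_r$ whose weights satisfy
 $1<\omega_1\le\dots\le\omega_r$.
\end{lemma}
\begin{proof}
 The homogeneous components of an element of $\RR$ lie in $\RR$. They span
 a graded submodule of a finite $\R[y]$-module, which has finitely many
 homogeneous generators. It suffices to show that a homogeneous $u\in\RR$ of
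 weight $\omega\le1$ lies in $\R[y]+\R w$. We can take $b(u)$ homogeneous of
 weight $\omega-1$, so it is a constant, and is zero if $\omega<1$.
 Subtracting $b(u)w$, we may assume $b(u)=0$. Then the $u^j$ are elements of
 $\RR$ of weight less than $\omega$, and lie in $\R[y]$ by induction. Euler's
 identity $\omega u=\sum(\wt y_j)\,y_ju^j$ finishes the proof.
\end{proof}

We set $\omega_0:=1$ and $\Psi:=(y,u_0,\dots,u_r)$, and denote the
coordinates of the target of $\Psi$ by $(Y_j,U_\alpha)$.

\begin{proposition}\label{prop:positive}
 Let $g$ be the Taylor series of a first fundamental form. For type $D$,
 assume that $\kappa>0$ and \eqref{eq:cond} hold. Then $g=\Psi^*G$ for a
 formal Riemannian metric $G$.
\end{proposition}
\begin{proof}
 Given \eqref{eq:normal}, we express the $v_j$ and $r_{jl}$ by the
 generators, say $v_j=c_j(y)+\sum_\alpha c_{j\alpha}(y)u_\alpha$. This gives
 a formal symmetric tensor $G_T$ with $\Psi^*G_T=T$. All the $u_\alpha^j$
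 vanish at the origin, since they have positive weight. Hence
 \begin{equation}\label{eq:G0}
  G_T(0)=c(0)\,dU_0^2+2\sum_{j,\alpha}c_{j\alpha}(0)\,dU_\alpha dY_j
     +\sum_{j,l}g_{jl}(0)\,dY_jdY_l ,
 \end{equation}
 where the $g_{jl}$ are the coefficients of $T$. Since $b(u_\alpha)$ vanishes
 at the origin for $\alpha\ge1$, we also have $c_{j0}(0)=\beta_j(T)(0)$.

 We call the $Y_j$, together with $U_0$ in the case of type $D$, the
 {\it basic\/} coordinates. Proposition~\ref{prop:normal} applies to $T=g$:
 for $k\ge6$, a smooth function on $\Sigma_2$ vanishing on
 $\{z_3=z_4=0\}$ lies in the ideal generated by $a_3=z_3$ and $a_4=z_4$, and
 for $k=4,5$ one of $a_3,a_4$ is a unit. The form $G_g(0)$ is positive
 definite on the span of the basic directions. This is clear for type $A$.
 For type $D$, the Schur complement of $(g_{jl}(0))$ is
 $\kappa_0-|\beta|^2=\kappa>0$.

 Now let $U_\alpha$ be a non-basic coordinate. By
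 Proposition~\ref{prop:square}, $T=du_\alpha^2$ has an expression
 \eqref{eq:normal}. Taking the component of weight $2\omega_\alpha$, we may
 assume that this expression is homogeneous. Then $c(0)=0$ and
 $g_{jl}(0)=0$, and $c_{j\gamma}(0)\ne0$ only if
 $\omega_\gamma=2\omega_\alpha-\wt y_j>\omega_\alpha$. So
 $N_\alpha:=dU_\alpha^2-G_T$ satisfies
 \[
   \Psi^*N_\alpha=0,\qquad
   N_\alpha(0)=dU_\alpha^2-2\sum_j\sum_{\gamma>\alpha}
      c_{j\gamma}(0)\,dU_\gamma dY_j .
 \]
 We set $G:=G_g+\sum\tau_\alpha N_\alpha$ and choose the constants
 $\tau_\alpha$ in increasing order of $\alpha$. On the span of the basic
 directions and the $\partial/\partial U_\gamma$ with $\gamma\le\alpha$, the
 form $G(0)$ does not depend on the later constants, and $\tau_\alpha$ enters
 only in the last diagonal entry. So $G(0)$ is positive definite if each
 $\tau_\alpha$ is large enough.
\end{proof}

\section{The proof of the realization theorem}\label{sec:proof}
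We now allow singular points of any corank. We say that $p$ is of
{\it polynomial type\/} if $\phi=\sum dy_j\otimes e_j$ in some centered
coordinates $\xi$ and some frame, where $y:(\R^n,0)\to(\R^n,0)$ is a
polynomial map and $\R[\xi]$ is a finite $\R[y]$-module. Such a map is
proper. Regular points are of polynomial type, and so are the simple
singularities $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ of wave fronts. We denote by
$\hat\RR_p$ the ring $\RR$ of formal series at $p$, and by $\RR(M^n)$ the
ring of smooth functions on $M^n$ whose differentials factor smoothly through
$\phi$.

\begin{theorem}\label{thm:formal}
 Let $\phi$ be a coherent tangent bundle on a compact manifold $M^n$ whose
 points are all of polynomial type. Suppose that the Taylor series of $g$ at
 each $p\in M^n$ is the pull-back of a formal Riemannian metric by a formal
 map whose components generate $\hat\RR_p$ as a complete local algebra. Then
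 $\phi$ is induced by an injective map $f:M^n\to\R^N$, and each function in
 $\RR(M^n)$ is locally a smooth function of $f$. The number $N$ depends only
 on $n$ and on the set of polynomial maps $y$ which occur.
\end{theorem}

We use the algebraic case of the following result.

\begin{fact}[Bierstone and Milman {\cite[Theorems C and D]{BM}}]\label{fact:BM}
 Let $y:\R^n\to\R^n$ be a proper polynomial map, let $F_1,\dots,F_r$ be
 polynomial maps $\R^n\to\R^m$, and let $F:\R^n\to\R^m$ be smooth. Suppose
 that for each $y_0\in y(\R^n)$ there are formal series $c_i$ at $y_0$ such
 that $F=\sum(c_i\circ y)F_i$ holds formally at every point of
 $y^{-1}(y_0)$. Then this equation has a solution $c_i\in C^\infty(\R^n)$.
\end{fact}

\begin{lemma}\label{lem:exchange}
 Let $\Psi$ and $\Phi$ be smooth or formal map germs into Euclidean spaces,
 with $\Psi=A\circ\Phi$ and $\Phi=B\circ\Psi$. If $g=\Psi^*G$ for a
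 Riemannian metric $G$, then $g=\Phi^*G'$ for a Riemannian metric $G'$.
\end{lemma}
\begin{proof}
 Set $G':=A^*G+(\id-B\circ A)^*G_0$, where $G_0$ is the Euclidean metric.
 The second term pulls back to zero under $\Phi$, and it is positive on
 $\Ker dA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
 {\it Step 1: functions.}
 Fix $p$ and a chart as above. Let $R$ be the kernel of the $\R[y]$-linear
 map
 \[
   d:\R[\xi]\longrightarrow
    \Bigl(\sum_j\R[\xi]\,d\xi_j\Bigr)\Big/\Bigl(\sum_j\R[\xi]\,dy_j\Bigr).
 \]
 It has finitely many generators $1,u_1,\dots,u_r$ with $u_\alpha(0)=0$. We
 set $\Psi:=(y,u_1,\dots,u_r)$. Let $S$ be the ring of formal series at a
 point $y_0\in\R^n$. It is flat over $\R[y]$, and $\R[\xi]\otimes S$ is the
 product of the completed local rings at the real and complex points over
 $y_0$. Therefore
 \begin{equation}\label{eq:product}
    R\otimes_{\R[y]}S=\prod_a\hat\RR_a ,
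 \end{equation}
 where $a$ runs over these points. In particular, elements of $\hat\RR_a$
 prescribed at the real points $a$ over $y_0$ can be written simultaneously
 as one $S$-combination of the generators.

 Let $\Delta$ be a small closed ball about $p$ containing no other zero of
 $y$. Take a smooth function $\chi_0$ which is $1$ near $0$ and whose support
 misses $y(\partial\Delta)$. Let $\chi$ be $\chi_0\circ y$ on $\Delta$ and
 zero elsewhere. Then $\chi\in\RR(M^n)$, and these functions separate the
 points of $M^n$. By \eqref{eq:product} and Fact~\ref{fact:BM},
 \begin{equation}\label{eq:compose}
   \text{$\chi u$ is a smooth function of $\Psi$ on $\Delta$, for each
   $u\in\RR(M^n)$.}
 \end{equation}

 {\it Step 2: the metric.}
 By the hypothesis and \eqref{eq:product}, the Taylor series of $\chi g$ at
 each $a\in\Delta$ is a combination of the products
 $d\Psi_\alpha d\Psi_\gamma$ with coefficients in $\hat\RR_a$. By
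 \eqref{eq:product} and Fact~\ref{fact:BM} again, $\chi g=\Psi^*G$ on $\Delta$
 for a smooth symmetric tensor $G$.

 We make $G(0)$ positive definite. By Lemma~\ref{lem:exchange}, the Taylor
 series of $g$ at $p$ equals $\Psi^*\hat G$ for a formal Riemannian metric
 $\hat G$. The matrix $\delta:=(\hat G-G)\circ\Psi$ has entries in
 $\hat\RR_p$ and satisfies
 $\sum\delta_{\alpha\gamma}d\Psi_\alpha d\Psi_\gamma=0$. Extend it by zero to
 the other factors of \eqref{eq:product} for $y_0=0$. By flatness, $\delta$ is
 an $S$-combination of such relations with entries in $R$. Replacing the
 coefficients by their constant terms, we get a relation with entries in $R$
 and with the same value at $p$. Its entries are polynomials in $\Psi$, so we
 may add it to $G$. Then $G(0)=\hat G(0)$, and $g=\Psi^*G$ near $p$ with $G$
 Riemannian.

 {\it Step 3: patching.}
 Cover $M^n$ by finitely many open sets $V_i$, obtained from Steps 1 and 2,
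 on which $\chi_i=1$ and $g=\Psi_i^*G_i$ with $G_i$ Riemannian. The map
 $\Phi_0:=(\chi_i,\chi_i\Psi_i)_i$ has components in $\RR(M^n)$. It is
 injective. Indeed, if $\Phi_0(a)=\Phi_0(a')$ and $a\in V_i$, then
 $\chi_i(a')=1$ and $\Psi_i(a')=\Psi_i(a)$. By \eqref{eq:compose}, all
 functions in $\RR(M^n)$ agree at $a$ and $a'$, so $a=a'$. Also by
 \eqref{eq:compose}, $\Phi_0=B_i\circ\Psi_i$ on $V_i$ for a smooth map $B_i$.
 We can take one block of $B_i$ to be the identity, so that $B_i$ is an
 immersion.

 Let $d$ bound the number of components of the $\Psi_i$. The differences
 $\Phi_0(a)-\Phi_0(a')$ and the vectors in the images of $dB_i$ at points of
 $\Psi_i(V_i)$ form smooth images of manifolds of dimension at most $2n+d$.
 By Sard's theorem, there is a linear map $L$ into $\R^m$, $m:=2n+d+1$, which
 kills no non-zero vector among them. Then $\Phi:=L\circ\Phi_0$ is injective,
 and each $L\circ B_i$ has local left inverses along $\Psi_i(V_i)$. By
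 Lemma~\ref{lem:exchange}, $g$ is locally the pull-back of a Riemannian metric
 by $\Phi$. Since $\Phi$ is a homeomorphism onto its compact image, a partition
 of unity on $\R^m$ gives a Riemannian metric $G$ on $\R^m$ with $g=\Phi^*G$.

 By Nash's theorem \cite{N}, there is a smooth isometric embedding
 $H:(\R^m,G)\to\R^N$, with $N$ depending only on $m$. Set $f:=H\circ\Phi$. Its
 components lie in $\RR(M^n)$, so $df=\iota\circ\phi$ for a smooth bundle map
 $\iota$. On the dense set where $\phi$ is invertible, $\iota$ is isometric,
 and both $D$ and the tangential derivative are the Levi-Civita connection. By
 continuity, $f$ induces $\phi$. Finally, each $\Psi_i$ is locally a smooth
 function of $f$, and so is each element of $\RR(M^n)$ by
 \eqref{eq:compose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 It remains to show that (2) implies (1). The hypothesis of
 Theorem~\ref{thm:formal} is trivial at regular points, and holds at singular
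 points by Lemma~\ref{lem:gen} and Proposition~\ref{prop:positive}. We get an
 injective map $f$ inducing $\phi$. There are finitely many normal forms in
 each dimension, so $N$ depends only on $n$.

 Let $p$ be a singular point, with a normal chart. After multiplication by
 $\chi$, the functions $y_j$ and $w$ belong to $\RR(M^n)$. So $(y,w)=A\circ f$
 near $p$ for a smooth map $A$, and $dA(f^j)=(\vec e_j,\nu_j)$, where the
 $\vec e_j$ form the standard basis of $\R^n$. Differentiating the case $j=q$
 in the direction $\partial_t\in\Ker\phi_p$, we get $dA(b(f))=(0,1)$ at $p$.
 Hence $b(f)$ is not in the span of the $f^j$, and $f$ is a wave front by
 Lemma~\ref{lem:front}.
\end{proof}

\section{Applications}\label{sec:appl}
We first construct the counterexamples.

\begin{proof}[Proof of Theorem~\ref{thm:obst}\,{\rm(2)}]
 Take a cut-off function $\chi$ at $p$ as in Step 1 above. For a constant $C$,
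 the tensor $g-C\chi\,dw^2$ is admissible. Since all the $\nu_j$ vanish at $p$,
 it defines an inner product on $\E$ once the support of $\chi$ is small
 enough. By Proposition~\ref{prop:adm}, we get a coherent tangent bundle. By
 Lemma~\ref{lem:kappa}, $\kappa(p)$ has decreased by $C$, so it is negative for
 large $C$.

 Next, consider the $1$-form $\alpha=\sum\alpha^jdy_j$ given by
 \[
   \alpha:=\frac{xt^3}{2}\,dq-\Bigl(\int_0^tt^2P''dt\Bigr)ds
      -\sum_{i=2}^{k-2}\frac{i}{i+1}\,xt^{i+2}\,dz_i .
 \]
 Its coefficients satisfy $\eta\alpha^j\equiv xt^2\,\eta\nu_j\pmod\lambda$. By
 Lemma~\ref{lem:eta}, $T:=2\alpha\,dz_2$ is admissible, with $\beta_{z_2}=xt^2$
 and all other $\beta_j=0$. Since $\ell(xt^2)=1$, replacing $g$ by
 $g+\varepsilon\chi T$ adds $\varepsilon$ to $\rho_{z_2}(p)$. For small
 $\varepsilon$, this is again the first fundamental form of a coherent tangent
 bundle.
\end{proof}

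In the same way, $2\alpha\,dy_j$ changes $\rho_j$ and no other $\rho_l$. So none
of the equations in \eqref{eq:cond} is redundant.

\begin{example}
 On $\R^3$ with coordinates $(x,t,z)$, set
 \[
   s=xt,\qquad q=x^2+3t^2+2zt,\qquad w=2x^2t+2t^3+zt^2,
 \]
 and let
 \[
  g_\varepsilon:=ds^2+dq^2+dz^2+dw^2
   +\varepsilon\Bigl(3xt^3\,dq-(9t^4+4zt^3)\,ds-4xt^4\,dz\Bigr)dz .
 \]
 The metric $g_0$ is induced by the standard $D_4^+$-front $(s,q,z,w)$ in
 $\R^4$. For every $\varepsilon$, the germ of $g_\varepsilon$ at the origin is
 the first fundamental form of a coherent tangent bundle with the same $\phi$
 and with $\kappa=1$. But $\rho_z=3\varepsilon$. So if $\varepsilon\ne0$, no
 smooth map from a neighborhood of the origin to a Riemannian manifold pulls
 the metric back to $g_\varepsilon$.
\end{example}

The condition on $\kappa$ fails in natural situations. A {\it space-like wave
front\/} in the Lorentz-Minkowski space $\R^{n+1}_1$ is a wave front with a
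time-like unit normal field. It induces a coherent tangent bundle, whose inner
product is positive definite.

\begin{corollary}
 Near a $D_k$-singular point, the first fundamental form of a space-like wave
 front in $\R^{n+1}_1$ is not induced by any smooth map into a Riemannian
 manifold.
\end{corollary}
\begin{proof}
 The computation of \eqref{eq:gauss} and Lemma~\ref{lem:front} remain valid for
 the Lorentzian inner product. They show that $\kappa$ is the square of a
 non-zero normal vector. This vector is time-like, so $\kappa<0$, and
 Theorem~\ref{thm:obst} applies.
\end{proof}

Next, let $(M^n,h)$ be a conformally flat manifold with $n\ge3$. Its Schouten
tensor $\check B:TM^n\to TM^n$ is a coherent tangent bundle for the Levi-Civita
connection of $h$. Its first fundamental form is the dual conformally flat
metric $\check h$ considered in \cite{SUY3}.

\begin{corollary}
 Near a $D_k$-point of $\check B$, the dual metric $\check h$ is not the first
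 fundamental form of a wave front in any Euclidean space.
\end{corollary}
\begin{proof}
 The curvature tensor of $h$ is
 $R(X,Y)=\check BX\wedge Y+X\wedge\check BY$. It vanishes for
 $X,Y\in\Ker\check B$, so $\kappa=0$. This is impossible for a wave front by
 \eqref{eq:gauss} and Lemma~\ref{lem:front}.
\end{proof}

\begin{remark}
 Generic wave fronts of dimension five have, besides types $A$ and $D$, isolated
 $E_6$-points. Theorem~\ref{thm:formal} applies to them, but we have not
 determined the formal obstructions at points of type $E$ or of corank three.
 We have also made no attempt to minimize $N$.
\end{remark}

\end{document}
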